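\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lay}{\mathcal{S}}
\newcommand{\oomega}{\overline{\omega}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Combinatorial cohomology of toric arrangements]{When Is the Cohomology of a Toric Arrangement Combinatorial?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
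We find all commutative rings $R$ and all dimensions $r$ for which the poset of layers of a toric arrangement in $(\C^*)^r$ determines the cohomology algebra of the complement with coefficients in $R$.
For $r\geq 4$ this happens exactly when $R$ is a $\Q$-algebra.
For central arrangements and a field of characteristic $p>0$, it happens exactly when $r\leq 2$ or $(p,r)=(2,3)$.
We also solve the corresponding problem for the arithmetic matroid.
\end{abstract}

\maketitle

\section*{Introduction}
Removing finitely many level sets of characters from the torus $(\C^*)^r$ leaves the complement $M(\A)$ of a toric arrangement $\A$.
The basic combinatorial invariant of $\A$ is its poset of layers.
A central arrangement also has an arithmetic matroid \cite{DM} and a matroid over $\Z$ \cite{FM}.
We ask when these data determine the cohomology algebra of $M(\A)$.
For complex hyperplane arrangements the intersection lattice determines the cohomology algebra with any coefficients \cite{OS}.
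In the toric case the answer depends on the coefficients.

The Betti numbers of $M(\A)$ are combinatorial by \cite{Looijenga} and \cite{DP}.
The graded algebra associated with the Leray filtration was studied in \cite{Bibby}, \cite{CD}, \cite{PagComb} and, recently, \cite{BR}.
Presentations of the cohomology algebra itself were given in \cite{CDDMP} and \cite{BPP}, and the first of them shows that the poset of layers determines $H^\bullet(M(\A);\Q)$.
Pagaria \cite{PagTwo} proved that it does not determine $H^\bullet(M(\A);\Z)$, and that the arithmetic matroid does not determine $H^\bullet(M(\A);\Q)$.
These results leave open the other coefficient rings, in particular the fields of positive characteristic.
We treat every ring in every dimension.

\begin{main}
Let $R$ be a commutative ring.
The poset of layers determines the graded $R$-algebra $H^\bullet(M(\A);R)$, for central toric arrangements $\A$ in $(\C^*)^r$, exactly in the following cases:
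\begin{enumerate}
\item $r\geq 4$ and $R$ is a $\Q$-algebra;
\item $r=3$ and $R$ is the product of a $\Q$-algebra and an $\FF_2$-algebra (either factor may be zero);
\item $r=2$ and $R$ satisfies
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
8R=16R,\qquad 9R=27R,\qquad pR=p^2R \ \text{ for all primes } p\geq 5,\\
3(s^2+1)\in 9R \ \text{ for some $s\in R$ that is invertible modulo $3$};
\end{gathered}
\end{equation}
\item $r=1$.
\end{enumerate}
For toric arrangements that need not be central the answer is the same, except that for $r=3$ the ring must be a $\Q$-algebra.
\end{main}

Thus, in dimension two, cohomology over a field is always combinatorial, so no field separates the two arrangements in the first example of \cite{PagTwo}.
In the same dimension, cohomology over $\Z/n\Z$ is combinatorial if and only if $n$ is divisible neither by $16$ nor by the square of an odd prime.

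\medskip

Section~\ref{sect:positive} proves that the listed conditions are sufficient.
In Section~\ref{sect:first} we construct, for each $n\geq 2$, two arrangements of four connected hypertori in $(\C^*)^4$ with the same poset, whose cohomology algebras over $R$ are isomorphic if and only if $n$ is invertible in $R$.
Section~\ref{sect:second} gives the examples in dimensions two and three that complete the proof of the Main Theorem.
In Section~\ref{sect:fourth} we show that for $r\geq 3$ the arithmetic matroid determines the cohomology algebra over no nonzero ring, and that for $r=2$ the condition is again \eqref{eq:star}.

As in \cite{PagTwo}, a central arrangement is defined by an integer matrix whose columns need not be primitive, so its hypertori may be disconnected.
Section~\ref{sect:second} uses this freedom.
Section~\ref{sect:third} shows that, over fields, requiring connected hypertori does not change the answer, apart from one case that we do not decide.

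\begin{question}
Does the poset of layers determine $H^\bullet(M(\A);\FF_3)$ for central arrangements of connected hypertori in $(\C^*)^3$?
\end{question}

\section{Definitions}
Let $T=(\C^*)^r$ and let $\Lambda$ be its character lattice, so that $H^\bullet(T;\Z)=\ext\Lambda$.
We write characters additively as elements of $\Lambda$ and multiplicatively as functions.
We put $\Lambda_R=\Lambda\otimes R$ and denote by $\mu_n$ the group of $n$-th roots of unity.
Isomorphisms of cohomology algebras are graded and $R$-linear.

\begin{definition}
A \textit{toric arrangement} $\A$ is a finite family of \textit{hypertori} $H_i=\{\chi_i=b_i\}$, with $\chi_i\in\Lambda\setminus\{0\}$ and $b_i\in\C^*$.
It is \textit{central} if all $b_i=1$.
Its \textit{complement} is $M(\A)=T\setminus\bigcup_i H_i$.
The \textit{layers} are the connected components of the sets $H_S=\bigcap_{i\in S}H_i$.
Under reverse inclusion they form the poset $\Lay(\A)$, ranked by codimension.
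\end{definition}

An \textit{atom} is a layer $C=\{\chi_C=\zeta_C\}$ of rank one, where $\chi_C$ is primitive.
We choose signs so that all $\chi_C$ lie in an open half-space.
The characters that are constant on a layer $W$ form a direct summand $\Lambda_W$ of $\Lambda$.
We fix a generator $[W]$ of $\ext^{\rk W}\Lambda_W$ that depends only on $\Lambda_W$, with $[T]=1$ and $[C]=\chi_C$.

The arrangement is \textit{essential} if the lattice $\Gamma$ spanned by the $\chi_C$ has finite index in $\Lambda$; we call this index $d$.
Every complement is the product of a torus and the complement of an essential arrangement with the same poset.

The next result is proved in \cite[Section 3]{PagComb}, following \cite{Lenz}.

\begin{thm}\label{thm:rational}
Let $\A$ and $\A'$ be essential, and let $W\mapsto W'$ be an isomorphism $\Lay(\A)\to\Lay(\A')$.
Then some linear isomorphism $\Lambda_\Q\to\Lambda'_\Q$ sends each $\chi_C$ to $\pm\chi_{C'}$.
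Likewise, two integer matrices of full row rank that represent the same arithmetic matroid differ by an element of $\mathrm{GL}_r(\Q)$ and by the signs of the columns.
\end{thm}

Given isomorphic posets, we identify them and use this theorem to identify $\Lambda_\Q$ with $\Lambda'_\Q$, so that corresponding atoms have the same character.
Take $\rk W$ atoms that contain $W$ and have independent characters.
The exterior product of these characters is $\pm m[W]$, where $m$ is the number of components of the intersection of the atoms.
This number is read from the poset.
Hence \emph{the elements $[W]$, and the index $d$, can be taken to be the same for both arrangements}.

\begin{lemma}\label{lemma:cover}
Let $\A_0$ be an essential arrangement with character lattice $\Lambda_0$, and let $\Lambda\supset\Lambda_0$ be a lattice in which $\Lambda_0$ has index $q$.
Let $\A$ be the arrangement in $\Hom(\Lambda,\C^*)$ with the same equations.
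If $\Lambda_{0,W}$ is saturated in $\Lambda$ for every layer $W$ of positive dimension, then $\Lay(\A)$ is obtained from $\Lay(\A_0)$ by replacing each point with $q$ copies.

The hypothesis holds if $q$ is a power of a prime $p$, $\Lambda=\Lambda_0+\Z\,k/q$, and $k\in\Lambda_0$ lies in none of the groups $\Lambda_{0,W}+p\Lambda_0$ with $\dim W>0$.
\end{lemma}

\begin{proof}
Under the $q$-fold covering of tori, the preimage of $W$ is connected if $\Lambda_{0,W}$ is saturated in $\Lambda$.
This proves the first claim.
In the second situation, if $\Lambda_{0,W}$ is not saturated, there is $\lambda\in\Lambda\setminus\Lambda_0$ with $p\lambda\in\Lambda_{0,W}$.
Then $\lambda\in jk/p+\Lambda_0$ with $p\nmid j$, so $k\in\Lambda_{0,W}+p\Lambda_0$.
\end{proof}

We need a description of the cohomology ring.
The one below is a variant of the presentations in \cite{CDDMP} and \cite{BPP}; the idea of starting from the Varchenko--Gelfand ring is in \cite{BPP}.
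We include a proof for the form that we use.

Write $T=T_c\times V$, with $T_c$ the compact torus and $V=\Hom(\Lambda,\mathbb R)$, and let $W_c$ be the projection of a layer $W$ to $T_c$.
Let $\Fun(W)$ be the ring of integer-valued functions on the chambers of the real arrangement formed by the hyperplanes $\{\chi_C=\log|\zeta_C|\}\subset V$, for $C\supseteq W$.
Let $x_C$ be the indicator function of $\{\chi_C>\log|\zeta_C|\}$, and put $x_S=\prod_{C\in S}x_C$.
By \cite{VG}, the $x_S$ with $S$ a no-broken-circuit (nbc) set form a basis of $\Fun(W)$, and those with $|S|<\rk W$ span $\sum_{W'\supsetneq W}\Fun(W')$.

For a chamber $\Delta$, the set $(W_c\times\Delta)\cap M(\A)$ is a closed submanifold of $M(\A)$ of real codimension $\rk W$, co-oriented by $[W]$.
Taking its cohomology class defines a linear map
\[\tau_W\colon\Fun(W)\longrightarrow H^{\rk W}(M(\A);\Z).\]
Put $\omega_C=\tau_C(x_C)$, and let $\psi_C=\tau_C(1)$ be the class of $\chi_C$.

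\begin{prop}\label{prop:ring}
The following relations hold.
\begin{itemize}
\item[(R1)] $\tau_W(f)\lambda=0$ for $\lambda\in\Lambda_W$.
\item[(R2)] $\tau_L(f)=\tau_W(f)\eta$ if $L\subseteq W$, $f\in\Fun(W)$ and $[L]=[W]\wedge\eta$.
\item[(R3)] $\tau_W(f)\tau_{W'}(f')=\varepsilon\sum_L\tau_L(ff')$, where $L$ runs over the components of $W\cap W'$.
Here $\varepsilon=0$ if $[W]\wedge[W']=0$, and otherwise $\varepsilon$ is the sign of $[W]\wedge[W']$ relative to $[L]$.
\end{itemize}
Moreover
\[H^\bullet(M(\A);\Z)\simeq\bigoplus_{W,S}\tau_W(x_S)\cdot\ext(\Lambda/\Lambda_W),\]
where $S$ runs over the nbc sets of $\rk W$ atoms containing $W$.
As a $\ext\Lambda$-module, the cohomology is presented by the generators $\tau_W(f)$, linearity in $f$, and \textup{(R1)}, \textup{(R2)}.
\end{prop}

\begin{proof}
On $W_c\times\Delta$ the class $\lambda$ vanishes and $\eta$ is the class of $L_c\times\Delta$.
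So (R1) and (R2) follow from the projection formula.
If $[W]\wedge[W']\neq0$, the submanifolds in (R3) are transversal, and the formula describes their intersection.
Otherwise both classes are pulled back from an arrangement complement in the torus whose character lattice is the saturation of $\Lambda_W+\Lambda_{W'}$.
That complement is affine of dimension less than $\rk W+\rk W'$, so the product vanishes.

The Leray spectral sequence of $M(\A)\subset T$ has
\[E_2^{i,j}=\bigoplus_{\rk W=j}H^i(W;\Z)\otimes H^j(M(\A[W]);\Z),\]
where $\A[W]$ is the local hyperplane arrangement along $W$ (see \cite[Section 2]{PagComb}).
The second factor has a basis given by the products $\prod_{C\in S}\omega_C$, for $S$ nbc.
Near a point $z\in T$, the class $\tau_W(x_S)$ vanishes if $z\notin W_c\times V$.
Otherwise it agrees with $\pm\prod_{C\in S}\omega_C$ by (R3), and so it vanishes unless $z\in W$.
Thus the edge homomorphism sends $\tau_W(x_S)$ to the corresponding basis element, up to sign.
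These elements generate $E_2$ over $\ext\Lambda$, so the sequence degenerates and we obtain the direct sum.
Finally, by the nbc basis of $\Fun(W)$, relations (R1) and (R2) suffice to reduce any expression to this direct sum.
\end{proof}

In particular the cohomology is free, and $H^\bullet(M(\A);R)=H^\bullet(M(\A);\Z)\otimes R$.

For non-parallel atoms we write $C<C'$ if $\chi_C\wedge\chi_{C'}$ is a positive multiple of $[W]$, where $W$ is a component of $C\cap C'$.
This totally orders the atoms that contain a layer $W$ of rank two.
Let $O_W$ be the $R$-module of formal sums $\sum_{C\supset W}a_C\langle C\rangle$ with $\sum a_C=0$.

\begin{lemma}\label{lemma:two}
With coefficients in $R$ we have $H^1=\Lambda_R\oplus\bigoplus_CR\,\omega_C$ and
\[H^2=F\oplus\bigoplus_{\rk W=2}O_W,\qquad F=\Lambda_R\cdot H^1=\ext^2\Lambda_R\oplus\bigoplus_C(\Lambda/\Z\chi_C)_R\,\omega_C .\]
For parallel atoms $\omega_C\omega_{C'}=0$, and for $C<C'$
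\begin{equation}\label{eq:two}
(\omega_C-\psi_C)\,\omega_{C'}=\sum_{W\subseteq C\cap C'}\bigl(\langle C'\rangle-\langle C\rangle\bigr)_W ,
\end{equation}
where $W$ runs over the components of $C\cap C'$.
\end{lemma}

\begin{proof}
Let $C_1<\dots<C_k$ be the atoms containing $W$.
For $i<k$, the function $(1-x_{C_i})x_{C_{i+1}}$ is the indicator of one chamber.
These $k-1$ functions, together with $1,x_{C_1},\dots,x_{C_k}$, form a basis of $\Fun(W)$.
For $i<j$, the function $(1-x_{C_i})x_{C_j}$ is the sum of those with indices $i,\dots,j-1$.
Identify $(\langle C'\rangle-\langle C\rangle)_W$ with $\tau_W((x_C-1)x_{C'})$ and apply Proposition~\ref{prop:ring}.
\end{proof}

\section{The combinatorial cases}\label{sect:positive}
In this section $\A$ and $\A'$ are essential arrangements in dimension $r$ with isomorphic posets of layers.
We keep the identifications made after Theorem~\ref{thm:rational}.

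\begin{thm}\label{thm:positive}
The algebras $H^\bullet(M(\A);R)$ and $H^\bullet(M(\A');R)$ are isomorphic in each of the following cases:
\begin{itemize}
\item[(a)] the index $d$ is invertible in $R$;
\item[(b)] $r=3$, the arrangements are central, and $2R=0$;
\item[(c)] $r=2$ and $R$ satisfies \eqref{eq:star}.
\end{itemize}
\end{thm}

For $R=\Q$, part (a) is the result of \cite{CDDMP}.

\begin{lemma}\label{lemma:compare}
Suppose that a linear isomorphism $g\colon\Lambda_R\to\Lambda'_R$ sends $\Lambda_W\otimes R$ onto $\Lambda'_W\otimes R$, and $[W]$ to $[W]$, for every layer $W$.
Then the two algebras are isomorphic.
This applies in particular if $R$ is an algebra over a subring $Z\subseteq\Q$ with $\Lambda\otimes Z=\Lambda'\otimes Z$.
\end{lemma}

\begin{proof}
The rings $\Fun(W)$ and the inclusions among them depend only on the poset and on the vectors $\chi_C\in\Lambda_\Q$.
The signs in (R3) depend only on the elements $[W]$.
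In (R2), the equation $[L]=[W]\wedge\eta$ determines $\eta\in\ext\Lambda_R$ modulo the ideal generated by $\Lambda_W$.
Hence $g$ and $\tau_W(f)\mapsto\tau_W(f)$ identify the two presentations of Proposition~\ref{prop:ring} and the two products.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
(a) Over $\Z[1/d]$ both lattices coincide with $\Gamma$.

\smallskip
(b) We may take $R=\FF_2$.
Then the condition on $[W]$ in Lemma~\ref{lemma:compare} follows from the one on $\Lambda_W$.
For $\rk W=2$, exterior multiplication by $[W]$ defines a linear form $\nu_W$.
It is the same for both arrangements, and it is primitive in both dual lattices.
Determinants of three $\chi_C$, or of three $\nu_W$, are also the same for both lattices.
If one of these determinants is odd, then $\Lambda\otimes\Z_{(2)}=\Lambda'\otimes\Z_{(2)}$ and we are done.
Assume that they are all even.

Modulo $2$, the $\chi_C$ and the $\Lambda_W$ form a configuration of points and lines in a Fano plane.
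By our assumption the points are collinear and the lines are concurrent.
A point lies on a line if and only if $\nu_W(\chi_C)$ is even.
Two non-parallel atoms give the same point if and only if their intersection has an even number of components.
Two non-parallel layers of rank two that meet give the same line if and only if they meet in an even number of points.
By centrality every $\Lambda_W$ comes from a layer through $1\in T$, and the corresponding layers of $\A'$ also have a common point.
So the two configurations have the same equalities and incidences.

It remains to match them by a linear map $g$.
If there is only one point, all the lines pass through it, and $g$ exists because $\mathrm{GL}_2(\FF_2)$ is the full symmetric group on three letters.
Otherwise the points span a line of the configuration, and the same fact gives $g$ on that line.
The other lines, if there are any, all meet it in one and the same point of the configuration.
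Extend $g$ so that it matches one of them.
Only one further line of the Fano plane passes through that point, and it is matched automatically.

\smallskip
(c) If $p^eR=p^{e+1}R$, then $p^eR$ is generated by an idempotent, and $R\simeq R[1/p]\times R/p^eR$.
By (a) we may therefore assume that a prime $p$ divides $d$, and that $R$ is killed by $8$, $9$ or $p$, according as $p=2$, $p=3$ or $p\geq5$.

Let $\chi$ be the character of an atom; it is primitive in both lattices.
We can choose a basis $\chi,\eta$ of $\Gamma$ and an integer $\beta$ such that
\[\Lambda=\langle\chi,\eta/d\rangle,\qquad\Lambda'=\langle\chi,(\eta-\beta\chi)/d\rangle .\]
In these bases $\chi_C=a_C\chi+b_C\eta$ has coordinates $(a_C,db_C)$ and $(a'_C,db_C)$, where $a'_C=a_C+\beta b_C$.
Both $a_C$ and $a'_C$ are prime to $p$, so $u_C=a_C/a'_C$ is a unit of $R$.
Let $g\colon\Lambda_R\to\Lambda'_R$ have matrix $\operatorname{diag}(1,\delta)$, with $\delta=\pm1$.
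Then $g(\chi_C)=u_C\chi_C$ as soon as $db_C(u_C-\delta)=0$.

Suppose first that $d=0$ in $R$, or that $p=2$ and $4\mid d$.
Then $d(u_C-1)=0$ for all $C$, and we take $\delta=1$.
The map $g$, together with $\omega_C\mapsto\omega_C$, induces isomorphisms on $H^1$ and on $F$.
It sends $\psi_C\omega_{C'}$ to $u_C\psi_C\omega_{C'}=\psi_C\omega_{C'}$, because this product is divisible by $d$.
By Lemma~\ref{lemma:two}, extending it by the identity on each $O_W$ gives an isomorphism of algebras.

In the remaining cases $p\in\{2,3\}$ and $p^2\nmid d$.
If $p\mid\beta$, the two lattices coincide over $\Z_{(p)}$ and Lemma~\ref{lemma:compare} applies.
This always happens for $p=2$, because some $b_C$ is odd.

So let $p=3$ and $3\nmid\beta$.
If $3\nmid b_C$, then $a'_C\equiv-a_C\pmod3$, so we can take $\delta=-1$.
Put $\oomega_C=2\omega_C-\psi_C$, and define $y_C\in F$ by $\lambda\omega_C=\det(\lambda,\chi_C)y_C$, where the determinant is relative to the generator $[W]$ of $\ext^2\Lambda$.
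For $C<C'$, equation \eqref{eq:two} becomes
\[\oomega_C\oomega_{C'}=\psi_C\psi_{C'}+\sum_{W\subseteq C\cap C'}\Bigl(4\bigl(\langle C'\rangle-\langle C\rangle\bigr)_W+2y_{C'}-2y_C\Bigr).\]
The terms of the sum span a new complement of $F$, again isomorphic to $\bigoplus_WO_W$.
The element $s$ of \eqref{eq:star} is now a unit with $3(s^2+1)=0$.
Use $g$ and $\oomega_C\mapsto s\,\oomega_C$ on $H^1$ and on $F$, and multiplication by $s^2$ on the new complement.
Since $\psi_C\psi_{C'}$ is divisible by $3$, its image $-\psi_C\psi_{C'}$ equals $s^2\psi_C\psi_{C'}$.
So this map is an isomorphism of algebras.
\end{proof}

\section{First example}\label{sect:first}
For $n\geq2$ and $a\in\{0,1\}$, let $\A_n^a$ be the central arrangement in $(\C^*)^4$ whose characters are the columns of
\[
\begin{pmatrix}
1&1+an&1&1+an\\
0&0&n&n\\
0&n^2&0&n^2\\
0&0&0&n^3
\end{pmatrix}.
\]
We use coordinates $x,y,z,w$.
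Let $\B_n^a$ be the non-central arrangement in $(\C^*)^3$ obtained by setting $w=2$.
All hypertori of these arrangements are connected.

\begin{thm}\label{thm:first}
The posets $\Lay(\A_n^0)$ and $\Lay(\A_n^1)$ are isomorphic, and
\[H^\bullet(M(\A_n^0);R)\simeq H^\bullet(M(\A_n^1);R)\iff n\text{ is invertible in }R.\]
The same holds for $\B_n^0$ and $\B_n^1$.
Both statements remain true after taking the product with any number of copies of the arrangement $\{1\}\subset\C^*$.
\end{thm}

\begin{lemma}\label{lemma:labels}
The posets $\Lay(\A_n^a)$ and $\Lay(\B_n^a)$ do not depend on $a$.
\end{lemma}

\begin{proof}
Each component of $H_{ij}$ is cut out by the equation in the table and by one value of the label $\xi_{ij}$.
\[
\begin{array}{c|c|l}
ij&\text{equation}&\text{label }\xi_{ij}\\ \hline
12&x=1&z\in\mu_{n^2}\\
34&xy^n=1&y^{-a}zw^n\in\mu_{n^2}\\
13&x=1&y\in\mu_n\\
14&x=1&yz^nw^{n^2}\in\mu_n\\
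23&xy^n=1&y^{1+an}z^{-n}\in\mu_n\\
24&x^{1+an}z^{n^2}=1&yw^{n^2}\in\mu_n
\end{array}
\]
These sets remain connected when $w$ is fixed.
On $H_{123}$, $H_{124}$, $H_{134}$ and $H_{234}$ we have, respectively,
\[\xi_{13}=\xi_{23}\xi_{12}^n,\qquad\xi_{14}=\xi_{24}\xi_{12}^n,\qquad\xi_{14}=\xi_{13}\xi_{34}^n,\qquad\xi_{24}=\xi_{23}\xi_{34}^n .\]
In each case, a value of $w$ and three labels that satisfy the relation determine exactly one point.
So the components of a triple intersection correspond to the solutions of its relation.

For $\B_n^a$ the set $H_{1234}$ is empty.
For $\A_n^a$ it is $\{1\}\times\mu_n\times\mu_{n^2}\times\mu_{n^3}$.
On this set each value of $(\xi_{12},\xi_{13},\xi_{34})$ occurs $n$ times and determines the other labels through the relations.
Inclusions between layers are given by equality of labels, and the relations do not involve $a$.
\end{proof}

\begin{lemma}\label{lemma:lines}
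Let $K$ be a field in which $n=0$.
For each pair of arrangements in Theorem~\ref{thm:first}, the two cohomology algebras over $K$ are not isomorphic.
\end{lemma}

\begin{proof}
Let $H$ be the cohomology algebra of $M(\A_n^a)$ or of $M(\B_n^a)$, and let $\alpha,\beta,\gamma$ be the classes of $x,y,z$.
Over $K$ all four characters equal $\alpha$.
By the table, $\Lambda_W\otimes K$ is $\langle\alpha,\gamma\rangle$ for the components of $H_{12}$, it is $\langle\alpha,\gamma-a\beta\rangle$ for those of $H_{34}$, and it is $\langle\alpha,\beta\rangle$ for the other layers of rank two.

Every layer $W$ is a component of $H_S$ for exactly one set $S$, and $|S|=\rk W$.
By Proposition~\ref{prop:ring}, $H=\bigoplus_W\tau_W(x_S)\cdot\ext(\Lambda/\Lambda_W)_K$ is graded by the sets $S$, and $\omega_i\omega_j=\pm\sum_W\tau_W(x_ix_j)$, summed over the components of $H_{ij}$.
Hence the kernel of $\ext^2H^1\to H^2$ is spanned by the four elements $\alpha\wedge\omega_i$.
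The smallest subspace $U\subseteq H^1$ such that $\ext^2U$ contains this kernel is $U=\langle\alpha,\omega_1,\dots,\omega_4\rangle$.
So the quotient algebra $B=H/(U)$ is an invariant of $H$.
A further factor $\C\setminus\{0,1\}$ adds all of its $H^1$ to $U$ and leaves $B$ unchanged.

The algebra $B$ is again graded by the sets $S$.
The part $S=\emptyset$ is the exterior algebra on $B^1=\Lambda_K/K\alpha$, and the parts with $|S|=1$ vanish.
The part $S=\{i,j\}$ is a sum of $m_{ij}-1$ copies of $\ext(\Lambda/\Lambda_W)_K$ starting in degree two, where $m_{ij}\geq2$ is the number of components $W$ of $H_{ij}$.
The other parts vanish in degrees at most two.

For $0\neq\lambda\in B^1$, consider the complex given by multiplication by $\lambda$ on $B$.
On an exterior algebra, multiplication by a nonzero vector is exact.
So this complex has cohomology in degree two if and only if
\[\lambda\in K\beta\cup K\gamma\cup K(\gamma-a\beta).\]
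This set consists of two lines for $a=0$ and of three lines for $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The posets are isomorphic by Lemma~\ref{lemma:labels}.
The index $d$ is a power of $n$, so Theorem~\ref{thm:positive}(a) applies when $n$ is invertible.
Otherwise $n$ lies in a maximal ideal of $R$.
An isomorphism over $R$ would then give one over the residue field, contrary to Lemma~\ref{lemma:lines}.
\end{proof}

\section{Second example}\label{sect:second}
Fix a prime $p$.
Put $q=p$ if $p$ is odd and $q=4$ if $p=2$.
We consider three choices of a list $X=(\chi_1,\dots,\chi_n)$ in $\Z^r$ and of two vectors $k,k'$.
\begin{itemize}
\item[(I)] For $p\geq5$ and $r=2$:
\[X=(e_1,\ e_2,\ e_1+e_2),\qquad k=e_2-e_1,\quad k'=e_2-2e_1.\]
\item[(II)] For $p\in\{2,3\}$ and $r=2$:
\[X=(e_1,\ e_2,\ e_1+pe_2,\ pe_1+e_2),\qquad k=e_1+e_2,\quad k'=e_1-e_2.\]
\item[(III)] For any $p$ and $r=3$:
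\begin{gather*}
X=(e_1,\ e_2,\ e_3,\ e_1+pe_2,\ pe_1+e_2,\ e_1+p^2e_3,\ pe_1+e_3),\\
k=e_1+e_2+e_3,\qquad k'=e_1+e_2-e_3.
\end{gather*}
\end{itemize}
Let $E=p^3(p^2-1)(p^3-1)$.
Choose distinct primes $\ell_1,\dots,\ell_n>n+1$ that divide neither $E$ nor any coefficient of a primitive linear relation among three members of $X$.
Let $\A$ and $\A'$ be the central arrangements with hypertori $\{\chi_i^{E\ell_i}=1\}$ in the tori with character lattices
\[\Lambda=\Z^r+\Z\,k/q\qquad\text{and}\qquad\Lambda'=\Z^r+\Z\,k'/q .\]
Case (I) is the first example of \cite{PagTwo}, with each column multiplied by a large integer.
The idea of recognizing the characters through subspaces of $H^1$ on which the product vanishes also comes from that paper.
Multiplying the columns makes it work over an arbitrary local ring.

\begin{thm}\label{thm:second}
The posets $\Lay(\A)$ and $\Lay(\A')$ are isomorphic.
Let $R$ be a local ring of residue characteristic $p$, and suppose that there is an isomorphism $\varphi\colon H^\bullet(M(\A);R)\to H^\bullet(M(\A');R)$.
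\begin{itemize}
\item In case \textup{(I)}, $pR=0$.
\item In case \textup{(II)} with $p=2$, $8R=0$.
\item In case \textup{(II)} with $p=3$, $9R=0$ and $3(t^2+u^2)=0$.
Here $u$ and $t$ are the units associated with $e_1$ by Lemmas~\ref{lemma:classes} and~\ref{lemma:monomial}.
\item In case \textup{(III)}, $p=2$ and $2R=0$.
\end{itemize}
\end{thm}

Modulo $p$, neither $k$ nor $k'$ is a multiple of a member of $X$.
In case (III), the saturation of the span of any two members of $X$ reduces modulo $p$ to a coordinate plane, which contains neither $k$ nor $k'$.
So Lemma~\ref{lemma:cover} gives the isomorphism of posets.
It also shows that the $\chi_i$ are primitive in $\Lambda$ and in $\Lambda'$.

For the rest of the theorem we need three lemmas, in which $R$ and $\varphi$ are as above.
In both algebras we write $\psi_i$ for the class of $\chi_i$, and $\omega_{i,\zeta}$ for the class $\omega_C$ of the atom $\{\chi_i=\zeta\}$, where $\zeta\in\mu_{E\ell_i}$.
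Let $P_i$ and $P'_i$ be the spans of $\psi_i$ and all the $\omega_{i,\zeta}$ in the two algebras.
They are direct summands of $H^1$ of rank $E\ell_i+1$.
They are \textit{isotropic}, that is, the product vanishes on them.

\begin{lemma}\label{lemma:classes}
For every $i$ we have $\varphi(P_i)=P'_i$, and $\varphi(\psi_i)=u_i\psi_i$ for a unit $u_i$.
\end{lemma}

\begin{proof}
Call an atom $C=\{\chi_i=\zeta\}$ \textit{generic} if $\zeta\notin\mu_E$, that is, if $\ell_i$ divides the order of $\zeta$.
A layer of rank two in a generic atom lies in only one other atom.
Indeed, otherwise a primitive relation $n_i\chi_i+n_j\chi_j+n_h\chi_h=0$ would give $\zeta^{n_iE\ell_j\ell_h}=1$.

Let $\kappa_C(v)$ be the coefficient of $\omega_C$ in $v\in H^1$.
We claim that, for $C=\{\chi_i=\zeta\}$ generic,
\begin{equation}\label{eq:generic}
vv'=0,\quad\kappa_C(v)=1,\quad\kappa_C(v')=0\quad\Longrightarrow\quad v'\in P_i .
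\end{equation}
By Lemma~\ref{lemma:two}, the product $(v-\omega_C)v'$ has no component in $O_W$ for $W\subset C$, and none in $(\Lambda/\Z\chi_i)_R\,\omega_C$.
So these components of $\omega_Cv'$ vanish too.
The first ones show that $v'$ involves only atoms parallel to $C$.
The last one then shows that the $\Lambda_R$-part of $v'$ is a multiple of $\psi_i$.

Let $P\subseteq H^1$ be an isotropic direct summand of rank at least $r+nE+2$.
There are only $nE$ non-generic atoms and $R$ is local.
So there are two generic atoms $C,C'$ such that $(\kappa_C,\kappa_{C'})\colon P\to R^2$ is onto.
Let $v,v'\in P$ map to $(1,0)$ and $(0,1)$, and let $\chi_C=\chi_i$.
By \eqref{eq:generic}, $P\cap\ker\kappa_C\subseteq P_i$.
In particular $v'\in P_i$, so $C'$ is parallel to $C$.
Now \eqref{eq:generic} for $C'$ gives $v\in P_i$.
Hence $P\subseteq P_i$.

The same holds for $\A'$.
Applying this to $\varphi(P_i)$ and $\varphi^{-1}(P'_j)$ shows that $\varphi$ maps each $P_i$ onto some $P'_j$.
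The ranks are distinct, so $j=i$.
Each member of $X$ is an integer combination of the others, hence $P_i\cap\sum_{j\neq i}P_j=R\psi_i$, and likewise for $\A'$.
This gives the second statement.
\end{proof}

In the next two lemmas we renumber $X$ so that it contains
\[\chi_1=e,\qquad\chi_2=be+f,\qquad\chi_3=e+af,\qquad\chi_4=f .\]
Here $(e,f,a,b)=(e_1,e_2,p,p)$ in case (II) or (III), or $(e,f,a,b)=(e_1,e_3,p^2,p)$ in case (III).
We orient their plane so that the characters increase in this order.
Put $D=ab-1$.
Then $D$ is a unit of $R$, and $a$, $b$, $D$ divide $E$.

\begin{lemma}\label{lemma:monomial}
There is a unit $t$ such that, for $1\leq i\leq4$ and $\zeta\in\mu_E$,
\[\varphi(\omega_{i,\zeta})=t\,\omega_{i,\zeta^*}+c_{i,\zeta}\psi_i ,\]
where $c_{i,\zeta}\in R$ and $\zeta\mapsto\zeta^*$ is an injective map depending on $i$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\mu_E$.
For $\xi\in\zeta\mu_{E/a}$ put $\sigma=\sum_{\beta^a=\xi/\zeta}\omega_{4,\beta}$; all these $\beta$ lie in $\mu_E$.
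Any two of the equations $\chi_1=\zeta$, $\chi_3=\xi$, $\chi_4^a=\xi/\zeta$ imply the third.
So \eqref{eq:two} gives
\[\omega_{1,\zeta}\,\omega_{3,\xi}+\omega_{3,\xi}\,\sigma-\omega_{1,\zeta}\,\sigma\in\sum_i\psi_iH^1 ,\]
and by Lemma~\ref{lemma:classes} the image of this element under $\varphi$ lies in $F$.

Let $v,w,z\colon\C^*\to R$ record the coefficients of the classes $\omega_{1,\bullet}$, $\omega_{3,\bullet}$, $\omega_{4,\bullet}$ in $\varphi(\omega_{1,\zeta})$, $\varphi(\omega_{3,\xi})$, $\varphi(\sigma)$, extended by zero.
Each of them takes a unit value, because $\varphi$ induces isomorphisms $P_i/R\psi_i\to P'_i/R\psi_i$.
The vanishing of the components in $O_W$, for $W\subseteq\{\chi_1=\alpha,\ \chi_4=\beta\}$, says that
\begin{equation}\label{eq:triangle}
v(\alpha)w(\alpha\beta^a)=v(\alpha)z(\beta)=w(\alpha\beta^a)z(\beta).
\end{equation}
This holds for all $\alpha,\beta\in\C^*$: if there is no such layer, all three products are zero.

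Choose $\alpha_0$ such that $t_\zeta=v(\alpha_0)$ is a unit.
Then $z(\beta)=w(\alpha_0\beta^a)$ for all $\beta$.
If this value is nonzero, then $\beta\in\mu_{E\ell_4}$ and $\beta^a\in\mu_{E\ell_1\ell_3}$, so $\beta\in\mu_E$.
Thus $w$ is supported on $\alpha_0\mu_{E/a}$.
As $\xi$ varies we obtain $E/a$ functions $w$, linearly independent over the residue field.
They therefore span all functions on that coset.
Each of them satisfies $v(\alpha)w(\alpha)=v(\alpha)w(\alpha_0)$, by \eqref{eq:triangle} with $\beta=1$.
So the indicator function of $\alpha_0$ satisfies this identity too, and $v$ vanishes outside $\alpha_0$.

Next choose $\beta_0$ such that $z(\beta_0)$ is a unit.
Then \eqref{eq:triangle} gives $w(\alpha\beta_0^a)=v(\alpha)$.
So $w$ is $t_\zeta$ times the indicator of a point, and $z$ takes only the values $0$ and $t_\zeta$.

Exchanging the roles of $e$ and $f$ gives the analogous statement for $\omega_{4,\beta}$, with $\beta\in\mu_E$, and for $\omega_{2,\xi}$, with $\xi\in\beta\mu_{E/b}$, for some unit $t'_\beta$.
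Distinct atoms have distinct images, because $\varphi$ is injective on $P_i/R\psi_i$.
Every $\beta\in\mu_E$ occurs in $\sigma$ for $\xi=\zeta\beta^a$, so $t'_\beta$ is a nonzero value of the corresponding $z$.
Hence $t'_\beta=t_\zeta$ for all $\beta$ and $\zeta$.
\end{proof}

\begin{lemma}\label{lemma:cycle}
Let $m$ be the index of $\langle e,f\rangle$ in its saturation in $\Lambda'$.
Then
\[ma(u_1-u_4)=0,\qquad m(u_1u_4-t^2)=0,\qquad m(u_1-u_4)\in4mR .\]
\end{lemma}

\begin{proof}
We write $\equiv$ for congruence modulo the annihilator of $m$ in $R$.
Applying $\varphi$ to $\psi_3=\psi_1+a\psi_4$ gives $(u_3-u_1)\psi_1+a(u_3-u_4)\psi_4=0$.
Multiplying by $\psi_4$ and by $\psi_1$, we obtain $u_3\equiv u_1$ and $a(u_3-u_4)\equiv0$.
This proves the first identity.
Similarly $u_2\equiv u_4$.

Write $\omega_2,\omega_3,c_2,c_3$ for $\omega_{2,1},\omega_{3,1},c_{2,1},c_{3,1}$.
The set $\{\chi_2=\chi_3=1\}$ is the disjoint union, over $\zeta\in\mu_D$, of the sets
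\[\{\chi_1=\zeta,\ \chi_2=1\}=\{\chi_3=1,\ \chi_4=\zeta^{-b}\}=\{\chi_1=\zeta,\ \chi_4=\zeta^{-b}\}.\]
So \eqref{eq:two} gives
\begin{multline}\label{eq:cycle}
(\omega_2-\psi_2)\omega_3+\sum_{\zeta\in\mu_D}\Bigl((\omega_{1,\zeta}-\psi_1)\omega_2+(\omega_3-\psi_3)\omega_{4,\zeta^{-b}}\\
-(\omega_{1,\zeta}-\psi_1)\omega_{4,\zeta^{-b}}\Bigr)=0 .
\end{multline}

We apply $\varphi$ and take the component in $F$.
Let $\det$ be the determinant in the basis $e,f$.
For $\lambda,\lambda'$ in the saturation of $\langle e,f\rangle$, define integral classes $y$ and $y_C$ of $M(\A')$ by
\[\lambda\lambda'=m\det(\lambda,\lambda')\,y,\qquad\lambda\,\omega_{C^*}=m\det(\lambda,\chi_C)\,y_C ,\]
where $C^*$ is the atom that Lemma~\ref{lemma:monomial} associates with $C$.
These classes are part of a basis of $F$.
We write $u_C$ and $c_C$ for the constants attached to an atom $C$.
By \eqref{eq:two}, for $C<C'$ the $F$-component of $\varphi((\omega_C-\psi_C)\omega_{C'})$ is
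\[m\det(\chi_C,\chi_{C'})\Bigl(t(t+c_C-u_C)\,y_{C'}+t\,c_{C'}\,y_C+(c_C-u_C)c_{C'}\,y\Bigr).\]
The determinant equals $D$ for the first term of \eqref{eq:cycle}, and $1$ for the others.

The coefficients of $y_C$ for $C=\{\chi_1=\zeta\}$ and for $C=\{\chi_4=\zeta^{-b}\}$ give
\[c_{4,\zeta^{-b}}\equiv c_2,\qquad c_{1,\zeta}-u_1\equiv c_3-u_3 .\]
Since $t$ and $D$ are units, the coefficients for $C=\{\chi_2=1\}$, for $C=\{\chi_3=1\}$, and the coefficient of $y$ then give
\[u_3\equiv t+2c_3,\qquad u_2\equiv t+2c_2,\qquad(c_3-u_3)c_2+(c_2-u_2)c_3\equiv0 .\]
The last congruence becomes $t(c_2+c_3)+2c_2c_3\equiv0$.
Therefore $u_2u_3\equiv t^2$ and
\[u_2-u_3\equiv2(c_2+c_3)-4c_3\equiv-4\bigl(t^{-1}c_2c_3+c_3\bigr).\]
As $u_3\equiv u_1$ and $u_2\equiv u_4$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Let $u,u',u''$ be the units by which $\varphi$ multiplies the classes of $e_1,e_2,e_3$.
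The class of $k$ is divisible by $q$, hence so is its image under $\varphi$.

(I) In $\Lambda'/p\Lambda'$ we have $e_2=2e_1$, so $2u'-u\in pR$, and $u-u'$ is a unit.
Let $\tilde u$ be the unit attached to $e_1+e_2$.
Then $(\tilde u-u)e_1+(\tilde u-u')e_2=0$ in $\Lambda'_R$.
Since $e_1\wedge e_2$ is $p$ times a generator, we get $p(\tilde u-u)=p(\tilde u-u')=0$.
Hence $p=0$ in $R$.

(II) In $\Lambda'/q\Lambda'$ we have $e_2=e_1$, so $u+u'\in qR$.
Lemma~\ref{lemma:cycle} applies with $m=q$.
For $p=2$ it gives $4(u-u')\in16R$.
Thus $8u\in16R$, and $8=0$ because $2$ lies in the maximal ideal.
For $p=3$ it gives $9(u-u')=0$, where $u-u'$ is a unit, so $9=0$.
Then $3u'=-3u$, and $3(uu'-t^2)=0$ becomes $3(u^2+t^2)=0$.

(III) The vectors $e_1,e_2$ are part of a basis of $\Lambda'$, and $e_3=e_1+e_2$ in $\Lambda'/q\Lambda'$.
So $u+u''$ and $u'+u''$ lie in $qR$.
Lemma~\ref{lemma:cycle} applies to both planes $\langle e_1,e_2\rangle$ and $\langle e_1,e_3\rangle$, with $m=1$.
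The unit $t$ is the same for both, since it is read from the image of the class of the atom $\{e_1=1\}$.
Hence $uu'=t^2=uu''$, so $u'=u''$ and $2\in qR$.
This is impossible for $p$ odd.
For $p=2$ it says that $2\in4R$, so $2=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The listed conditions become weaker as $r$ decreases, so for sufficiency we may assume that the arrangements are essential.
Then Theorem~\ref{thm:positive} applies; note that $d=1$ when $r=1$.

For $r\geq4$, and for $r=3$ without centrality, necessity follows from Theorem~\ref{thm:first}.
For the other cases we localize an isomorphism over $R$ at each maximal ideal $\mathfrak m$ containing $p$, and apply Theorem~\ref{thm:second}.
Observe that $p^eR=p^{e+1}R$ if $p^e=0$ in $R_{\mathfrak m}$ for all such $\mathfrak m$.

For $r=3$, case (III) shows that all odd primes are invertible in $R$ and that $2R=4R$.
Hence $R\simeq R[1/2]\times R/2R$ has the required form.

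For $r=2$, cases (I) and (II) give the first line of \eqref{eq:star}.
For the second line, take an isomorphism $\varphi$ over $R$ in case (II) with $p=3$.
Let $t\in R$ be the sum of the coefficients of the classes $\omega_C$ in $\varphi(\omega_{\{e_1=1\}})$.
Let $u\in R$ be the value on $\varphi(e_1)$ of an integral linear form on $H^1(M(\A'))$ that equals $1$ on $e_1$.
At each $\mathfrak m$ containing $3$, these elements become the units $t$ and $u$ of Theorem~\ref{thm:second}.
So they are invertible modulo $3$, and $3(t^2+u^2)\in9R$.
Any $s$ with $su\equiv t\pmod{3R}$ satisfies \eqref{eq:star}.
\end{proof}

\section{Third example}\label{sect:third}
We now require the hypertori to be connected and take coefficients in a field.
Theorems~\ref{thm:positive} and~\ref{thm:first} leave only dimension three in odd characteristic.
For a prime $p\geq5$, put $e_4=e_1+e_2+e_3$ and consider the kernels of the six characters
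\[e_1,\quad e_2,\quad e_3,\quad e_4,\quad e_1+pe_2,\quad pe_1+e_2\]
in the torus with character lattice $\Z^3+\Z\,k/p$.

\begin{prop}
The choices $k=(2,-1,1)$ and $k=(4,1,2)$ give central arrangements of connected hypertori with isomorphic posets of layers.
Their cohomology algebras are not isomorphic over any field $K$ of characteristic $p$.
\end{prop}

\begin{proof}
Modulo $p$, the saturated planes spanned by two of the characters are the six planes $\langle e_i,e_j\rangle$, and none of them contains $k$.
So Lemma~\ref{lemma:cover} gives the first statement.

The products $\omega_C\omega_{C'}$, for $C<C'$, are linearly independent modulo $F$.
This needs checking only for the four characters in $\langle e_1,e_2\rangle$.
Each of the three pairs of determinant different from $\pm1$ has a layer contained in no other hypertorus.
The other three pairs form a path, so their products are independent in $O_W$ for the layer $W$ through the identity.

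Hence the kernel of $\ext^2H^1\to H^2$ is spanned by the $\psi_C\wedge\omega_C$.
A combination of these is decomposable exactly when the $\psi_C$ that occur in it are proportional.
The classes $\psi_1,\dots,\psi_4$ of $e_1,\dots,e_4$ are pairwise independent and span a plane.
So there are four maximal isotropic subspaces of dimension at least two, namely $K\psi_i\oplus\langle\omega_C\mid\psi_C=\psi_i\rangle$, of dimensions $3,3,2,2$.
Each meets the sum of the others in $K\psi_i$.

The cross-ratio of $(\psi_1,\psi_2;\psi_3,\psi_4)$ is therefore an invariant of the algebra, up to inversion.
For $k=(k_1,k_2,k_3)$ it equals
\[\frac{k_1(k_3-k_2)}{k_2(k_3-k_1)},\]
which is $4$ for the first choice and $-2$ for the second.
For $p\geq5$ we have $4\neq-2$ and $4\neq-1/2$ in $K$.
\end{proof}

\section{Fourth example}\label{sect:fourth}
The \textit{matroid over $\Z$} of a central arrangement assigns to each set $S$ of defining characters the isomorphism class of the group $\Lambda/\langle S\rangle$.
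The \textit{arithmetic matroid} keeps only the rank of $\langle S\rangle$ and the order $m(S)$ of the torsion of this group.

\begin{thm}\label{thm:matroid}
Let $R$ be a nonzero commutative ring.
The arithmetic matroid determines $H^\bullet(M(\A);R)$, for central arrangements in $(\C^*)^r$, if and only if $r=1$, or $r=2$ and $R$ satisfies \eqref{eq:star}.
The same holds for the matroid over $\Z$.
\end{thm}

For a prime $\ell\geq5$, let $\A$ and $\A'$ be the central arrangements defined by
\[
\begin{pmatrix}1&1&1&3\\0&\ell&0&\ell\\0&0&\ell&\ell\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}1&-1&1&1\\0&\ell&0&\ell\\0&0&\ell&\ell\end{pmatrix}.
\]
For both, $\Lambda/\langle S\rangle$ is $\Z^2$, $\Z\oplus\Z/\ell\Z$ or $(\Z/\ell\Z)^2$, according as $|S|=1$, $|S|=2$ or $|S|\geq3$.
For $\ell=5$ this is the second example of \cite{PagTwo}, up to a change of coordinates.
There the rational cohomology algebras are separated by the rank of a multiplication map.
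We compute a version of that invariant for all $\ell$.

\begin{lemma}\label{lemma:indec}
Over an algebraically closed field $K$ in which $\ell\neq0$, the space $H^3/(H^1\cdot H^2)$ has dimension $(\ell-1)(3\ell-9)$ for $\A$ and $(\ell-1)(3\ell-7)$ for $\A'$.
\end{lemma}

\begin{proof}
The layers of dimension zero form the group dual to $G=\Lambda/\Gamma=\FF_\ell^2$, and each lies on all four hypertori.
By Proposition~\ref{prop:ring}, $H^3/(\Lambda_K\cdot H^2)$ is the space of functions on this group with values in a three-dimensional space $Y$.
The space $Y$ is spanned by the four monomials $x_ix_jx_h$, any three of which form a basis.
Expanding functions in characters identifies the quotient with $\bigoplus_{g\in G}Y$.

Let $G_{ij}\subset G$ be the image of $\Lambda_W$, for $W$ a component of $H_{ij}$.
The indicator functions of these components span the same space as the characters in $G_{ij}$.
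So, by (R3), the products $\omega_h\tau_W(x_ix_j)$ span, in each summand with $g\in G_{ij}$, the two monomials divisible by $x_ix_j$.
The summand $g$ therefore contributes $3$, $1$ or $0$ to the dimension, according as $g$ lies in $G_{ij}$ for no pair, one pair, or several pairs $ij$.

For $ij=12,13,14,23,24,34$, the lines $G_{ij}$ are spanned by
\begin{align*}
&(1,0),\ (0,1),\ (1,1),\ (1,-1),\ (2,-1),\ (-1,2)&&\text{for }\A,\\
&(1,0),\ (0,1),\ (1,1),\ (1,1),\ (2,1),\ (1,0)&&\text{for }\A'.
\end{align*}
Of the $\ell+1$ lines of $G$, six occur once for $\A$.
For $\A'$, two occur once and two occur twice.
The dimensions are $(\ell-1)(3(\ell-5)+6)$ and $(\ell-1)(3(\ell-3)+2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
Let $r\geq3$.
Map $R$ to an algebraically closed field $K$, choose $\ell\neq\operatorname{char}K$, and apply Lemma~\ref{lemma:indec}.
Taking the product with copies of $\C\setminus\{0,1\}$ does not change $H^3/(H^1\cdot H^2)$.

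Let $r\leq2$, and take two arrangements with the same arithmetic matroid.
We may assume that they are essential.
By Theorem~\ref{thm:rational} we can identify their defining characters.
Dividing the $i$-th one by $m(\{i\})$ gives the same primitive characters, hence the same lattice $\Gamma$, with the same index $d$.
Both arrangements are then pulled back from a single arrangement in $\Hom(\Gamma,\C^*)$.
By Lemma~\ref{lemma:cover} their posets are isomorphic, and the Main Theorem gives sufficiency.

Finally, the two arrangements in case (I) or (II) of Section~\ref{sect:second} have the same matroid over $\Z$.
This is clear for $|S|\leq1$.
For $|S|\geq2$, the finite group $\Lambda/\langle S\rangle$ is determined by its order and by the greatest common divisor $E$ of the entries of the columns, and these agree for $\Lambda$ and $\Lambda'$.
So \eqref{eq:star} is necessary for $r=2$.
\end{proof}

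\end{document}
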